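\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Theorem}
\newcommand{\Sig}{\Sigma_0}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\title[Zero-sum subsets of a set]{The minimum number of zero-sum subsets of a set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a $k$-element subset of a finite abelian group with at most $k(k-t)/2+t$ subset sums has at least $2^t/t$ zero-sum subsets, for all $k\ge t\ge t_0$. Equality holds exactly for certain progressions of cosets of a $2$-group of order $t$. Consequently, a random subset of any $k$-element set in an abelian group of order $n$ sums to zero with probability at least $c\,4^{-n/k}/k$. We also determine, up to a factor $2^{o(k)}$, the minimum number of zero-sum subsets in each individual group $G$ whenever $k\ge|G|^{1/3+\varepsilon}$. The exponent $1/3$ is best possible for this formula.
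\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a set or a sequence in a finite abelian group $G$. Write $\Sig(S)$ for the set of its subset sums, $M(S)=|\Sig(S)|$, and $Z(S)$ for the number of its subsets with sum zero. The empty subset is counted throughout, and subsequences are distinguished by their positions.

Erd\H{o}s and Heilbronn \cite{EH} studied two questions about a set $S$ of $k$ distinct residues: when is $Z(S)>1$, and how large is $Z(S)$? For the first question, Szemer\'edi \cite{Sz} showed that $k\ge C\sqrt{|G|}$ suffices in every abelian group. Olson \cite{Olson75} obtained $C=3$, Hamidoune and Z\'emor \cite{HZ} obtained $C=\sqrt2+o(1)$, and Balandraud \cite{Bal} found the exact threshold for prime order. Recently Liu \cite{Liu} solved the related problem of Eggleton and Erd\H{o}s \cite{EE} for large $k$, by proving that
\begin{equation}\label{eq:liu}
 Z(S)=1\quad\Longrightarrow\quad M(S)\ge\lfloor k^2/2\rfloor+2 .
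\end{equation}
Han, Liu, and Zhong \cite{HLZ} went on to determine the threshold in all large cyclic groups.

Much less is known about the second question. Erd\H{o}s and Heilbronn proved that $Z(S)\sim2^k/p$ in $\Z/p\Z$ when $k^3/p^2\to\infty$. In a general group, a counting argument of Olson \cite{Olson69} gives $Z(S)\ge2^{k-O(\sqrt{|G|})}$; see Lemma~\ref{lem:olson}. Neither estimate describes the range $k\asymp\sqrt{|G|}$, in which zero sums first appear. We prove a sharp counting form of \eqref{eq:liu}. Put
\[
 N(k,t)=\frac{k(k-t)}2+t .
\]

\begin{mainresult}\label{th:exact}
There is an absolute $t_0$ with the following property. If $k\ge t\ge t_0$ are integers and $S$ is a $k$-element subset of a finite abelian group with $M(S)\le N(k,t)$, then
\[
 Z(S)\ge 2^t/t .
\]
\end{mainresult}

\begin{mainresult}\label{th:equality}
For a suitable $t_0$, equality holds in Theorem~\ref{th:exact} if and only if $t$ is a power of two, $k=(j+1)t$ for an integer $j\ge0$, and
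\begin{equation}\label{eq:standard}
 S=H\cup(g+H)\cup\dots\cup(jg+H),
\end{equation}
where $H$ is a subgroup of order $t$ and $g$ has order greater than $tj(j+1)/2$ modulo $H$.
\end{mainresult}

For any $t\mid k$, a set \eqref{eq:standard} with these conditions on $H$ and $g$ has $M(S)=N(k,t)$ and $Z(S)=Z(H)=(1+o(1))2^t/t$. Thus the bound is asymptotically sharp whenever $t$ divides $k$.

\begin{corollary}\label{cor:prob}
There is an absolute $c>0$ such that, for every set $S$ of $k\ge1$ elements in a finite abelian group $G$,
\[
 \frac{Z(S)}{2^k}\ge\frac ck\,4^{-M(S)/k}\ge\frac ck\,4^{-|G|/k}.
\]
\end{corollary}

To see this, take $t=\lfloor k-2M(S)/k\rfloor$ in Theorem~\ref{th:exact}, and use $Z(S)\ge1$ if $t<t_0$. The sets \eqref{eq:standard} show that the base $4$ cannot be reduced.

Those examples require a subgroup of the right order. Our next result treats each group separately. Let $Z_G(k)$ be the minimum of $Z(S)$ over the $k$-element subsets of $G$. For positive integers $h,q$, consider the integer sequence
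\begin{equation}\label{eq:model}
 \left\lfloor\frac{s+1}h\right\rfloor,\ \left\lfloor\frac{s+2}h\right\rfloor,\ \dots,\ \left\lfloor\frac{s+k}h\right\rfloor ,
\end{equation}
where $s$ is the largest integer for which the sum of the sequence is at most $q$. Let $P(k,h,q)$ count its subsequences with nonpositive sum.

\begin{mainresult}\label{th:group}
Fix $\varepsilon>0$. Uniformly over finite abelian groups $G$ and integers $k$ with $|G|^{1/3+\varepsilon}\le k\le|G|$,
\[
 \log Z_G(k)=\min_{(h,q)}\log P(k,h,q)+o(k)\qquad(k\to\infty).
\]
The minimum is over the pairs for which $G$ has a subgroup of order $hq\ge k$ with a cyclic quotient of order $q$.
\end{mainresult}

\begin{corollary}\label{cor:prime}
If $p$ is prime, $p\to\infty$, and $p/k^2\to x\in(0,1/2)$, then
\[
 \frac1k\log Z_{\Z/p\Z}(k)\longrightarrow
 \min_{\theta\ge0}\int_{x-1/2}^{x+1/2}\log(1+e^{-\theta y})\,dy .
\]
\end{corollary}

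The exponent $1/3$ in Theorem~\ref{th:group} cannot be lowered. For an odd prime $p$, the $2p-2$ elements $(i,1,0)$ and $(i,0,1)$ of $(\Z/p\Z)^3$, with $i\ne0$, form a set with $Z=1$. On the other hand, every allowed sequence \eqref{eq:model} has $h\ge p\ge q$, and hence has at least $p-2$ nonpositive terms.

The constant $t_0$ is not made explicit, and we obtain no exact result for bounded $t$. In particular, at $Z(S)=1$ Theorem~\ref{th:exact} recovers \eqref{eq:liu} only up to $O(k)$.

The proofs start from Liu's use of the Tao--Vu theorem to find consecutive cosets among the sums of a small subset \cite[Section~8]{Liu}. For prime order, a description of zero-sum-free sets by small integer heights goes back to Nguyen, Szemer\'edi, and Vu \cite{NSV}. To count zero sums we must also control the position of the cosets. We construct many disjoint copies and combine some of them into one close to zero. This reduces the count to a large deviation problem for integer heights, whose solution gives Theorem~\ref{th:group}. An entropy inequality then locates a minimal counterexample to Theorem~\ref{th:exact} near \eqref{eq:standard} when $t/k$ is bounded away from $0$ and $1$, and an exact count excludes it. The two extreme ranges need separate arguments. The one for $t=o(k)$ adapts the interval filling of \cite[Sections~9--10]{Liu}.

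\section{Notation and counting tools}

Logarithms without a subscript are natural. For real weights $z_i$ and an index set $X$, put $z(X)=\sum_{i\in X}z_i$. Negating some terms of a sequence translates its subset sums, with their multiplicities. The first lemma is Olson's argument \cite{Olson69}; see also \cite{CCQWZ}.

\begin{lemma}\label{lem:olson}
Every sequence $T$ satisfies $Z(T)\ge2^{|T|-M(T)+1}$. Every subset $A$ of a group of order $h$ satisfies $Z(A)\ge2^{|A|-O(\sqrt h)}$.
\end{lemma}

\begin{proof}
Suppose that any $D$ terms of $T$, with arbitrary changes of sign, contain a nonempty zero-sum subsequence. We claim that each $y\in\Sig(T)$ has at least $2^{|T|-D+1}$ representations. This is clear if $|T|<D$. Otherwise, negate the terms of one representation. A nonempty zero sum in the resulting sequence gives a second representation. If the two differ at the term $x$, then $y$ and $y-x$ are both sums of $T\setminus x$, and induction proves the claim.

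We may always take $D=M(T)$, because $D$ terms without a zero sum have $D+1$ distinct partial sums. After sign changes in $A$, all multiplicities are at most two. Since any $3\sqrt h$ distinct elements contain a zero sum \cite{Olson75}, we may then take $D=2\lceil3\sqrt h\rceil$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $A$ be a subset of a group $H$ of order $h\ge2$, and let $\Delta$ be the minimum of $\sum_{a\in A}|1-\chi(a)|^2$ over the nontrivial characters $\chi$. Every element of $H$ is the sum of
\[
 \frac{2^{|A|}}h\bigl(1+O(he^{-\Delta/8})\bigr)
\]
subsets of $A$. If $|A|\ge0.9h$, then $\Delta\ge1.6h$. Moreover, $Z(H)\ge2^h/h$, with equality exactly when $h$ is a power of two.
\end{lemma}

\begin{proof}
The number of subsets with sum $y$ is $h^{-1}\sum_\chi\chi(-y)\prod_{a\in A}(1+\chi(a))$, and $|1+\chi(a)|^2=4-|1-\chi(a)|^2$. This gives the first assertion. The second follows from $\sum_{a\in H}|1-\chi(a)|^2=2h$. If $A=H$ and $\chi$ has order $d$, the product equals $(1-(-1)^d)^{h/d}$, which gives the third.
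\end{proof}

\begin{lemma}\label{lem:cross}
If $|z_i|\le R$ for $1\le i\le n$ and $y$ is real, then
\[
 \#\{X:|z(X)-y|\le R\}\ge\frac{\min\bigl(\#\{X:z(X)\le y\},\ \#\{X:z(X)\ge y\}\bigr)}{n+1}.
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $F=\{X:z(X)<y\}$ contains at most half the vertices of the $n$-cube. By the edge-isoperimetric inequality, at least $|F|$ edges leave $F$. Their outer endpoints satisfy $y\le z(X)\le y+R$. Hence the left side is at least $|F|/n$. It is also at least $\#\{X:z(X)=y\}$.
\end{proof}

\begin{lemma}\label{lem:dev}
Suppose that $n\ge1$ members of a finite list of real weights have absolute value at least $b>0$, and that $0\le d\le bn/2$. The proportion of index sets $X$ with $z(X)\ge\frac12\sum z_i+d$ is at least
\[
 \frac{2^{-4(d/b+1)^2/n}}{2n(n+1)} .
\]
The same holds for $z(X)\le\frac12\sum z_i-d$.
\end{lemma}

\begin{proof}
We may assume that all weights are nonnegative. Put $j=\lceil n/2+d/b\rceil$. A $j$-element subset of the $n$ given weights exceeds half their total by at least $d$ on average. Averaging over cyclic shifts shows that at least $\binom nj/n$ such subsets reach the average. At least half the subsets of the other weights reach half of their total. Finally, $\binom nj\ge2^{n-4(j-n/2)^2/n}/(n+1)$ by the usual entropy estimate. Complementation gives the last assertion.
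\end{proof}

Given a subgroup $H$ and an element $g$, we always write
\[
 J=H+\gen g,\qquad h=|H|,\qquad q=|J/H|.
\]
The \emph{height} $z(x)$ of $x\in J$ is an integer of least absolute value with $x\in z(x)g+H$; ties are broken arbitrarily. Thus $|z(x)|\le q/2$, and at most $h$ elements have any given height. Replacing $g$ by $-g$ negates all heights. Put $w(V)=\sum_{x\in V}|z(x)|$. We use
\begin{equation}\label{eq:fill}
 h\sum_{i=1}^r\lceil i/h\rceil\ge\frac{r(r+h)}2,\qquad\text{with equality exactly when }h\mid r .
\end{equation}
If $V\subseteq J\setminus H$ and $|V|\le k$, then
\begin{equation}\label{eq:crude}
 w(V)\ge\frac{|V|^2}{4\min(h,k)},
\end{equation}
because $w(V)\ge|V|$ and each absolute height occurs at most $2h$ times.

\section{Windows of full cosets}

We need the case $d=2$ of \cite[Theorem~1.21]{TV}. There are an absolute constant $C_0$ and a positive integer $C_1$ with the following property. If $A$ is a finite nonempty subset of an abelian group and $r^2|A|\ge C_0|rA|$, then
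\begin{equation}\label{eq:tv}
 x+Q\subseteq rA\subseteq x'+C_1Q
\end{equation}
for some elements $x,x'$ and some set $Q=H+[-n,n]g$. Here $H$ is a finite subgroup, $n\ge1$, the choice $g=0$ is allowed, and $rA$ denotes the $r$-fold sumset. The next proposition is the construction of \cite[Section~8]{Liu}, at a different scale and with many copies.

\begin{proposition}\label{prop:window}
There is an absolute $C$ such that the following holds. Let $S$ be a $k$-element set with $M=M(S)\ge2$, and let $L$ be a positive integer with $CL\sqrt{M/k}\log M\le k/2$. Then there are a set $B=H+[-R,R]g\subseteq\gen S$, with $R\ge1$, and disjoint sets $U_1,\dots,U_L\subseteq S$ with union $U$, such that
\[
 |U|\le CL\sqrt{M/k}\log M,\qquad S\setminus U\subseteq B,
\]
and each $\Sig(U_i)$ contains a translate $u_i+B$.
\end{proposition}

\begin{proof}
Put $\gamma=1/(40C_1)$ and $r=\lceil2\sqrt{C_0M/k}\rceil$; note that $M\ge k$. For a nonempty set $X$, the function $\delta_X(y)=|(X+y)\setminus X|/|X|$ is even and subadditive.

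Construct $2L$ disjoint subsets $V_j$ of $S$ in turn. Begin each with the empty set, and keep adjoining an unused element $y$ with $\delta_{X_j}(y)>\gamma/r$, where $X_j=\Sig(V_j)$, until there is none. Each step multiplies $|X_j|$ by more than $1+\gamma/r$. Hence $|V_j|=O(r\log M)$. Let $U=\bigcup V_j$ and $A=(S\setminus U)\cup\{0\}$, so that $|A|\ge k/2$.

On $rA$ we have $\delta_{X_j}\le\gamma$. Since $\sum_y|X_j\cap(X_j+y)|=|X_j|^2$, it follows that $|rA|\le2M$. Thus \eqref{eq:tv} applies. Put $B=2C_1Q$. Then
\[
 A\cup Q\subseteq rA-rA\subseteq B,
\]
so $B\subseteq\gen S$ and $\delta_{X_j}\le4C_1\gamma=1/10$ on $B$. By averaging, there is $v_j$ such that $X_j$ contains at least nine tenths of $v_j+B$.

For every $y\in B$, the set $B\cap(y-B)$ has at least $|B|/2$ elements. Some element $b$ of it therefore satisfies both $v_{2i-1}+b\in X_{2i-1}$ and $v_{2i}+y-b\in X_{2i}$. Take $U_i=V_{2i-1}\cup V_{2i}$ and $u_i=v_{2i-1}+v_{2i}$.
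\end{proof}

Suppose in addition that $J=\gen S$. The elements of $S\setminus U$ have absolute height at most $R$. For $V\subseteq S\setminus U$, the set $B+\Sig(V)$ therefore consists of $\min(q,2R+w(V)+1)$ consecutive $H$-cosets. A translate of it lies in $\Sig(U\cup V)$. Hence
\begin{equation}\label{eq:cover}
 w(V)\ge\min(q,M/h)\quad\Longrightarrow\quad\Sig(U\cup V)=J\ \text{ and }\ Z(S)\ge2^{k-|U|-|V|}.
\end{equation}
If $H=J$, the same conclusions hold with $V=\varnothing$.

Next suppose that $yg+B\subseteq\Sig(U)$ and $y'\equiv-y\pmod q$. Every $X\subseteq S\setminus U$ with $|z(X)-y'|\le R$ extends to a zero-sum subset by elements of $U$. Lemma~\ref{lem:cross} gives
\begin{equation}\label{eq:count}
 (k+1)Z(S)\ge\min\bigl(\#\{X:z(X)\le y'\},\ \#\{X:z(X)\ge y'\}\bigr),
\end{equation}
where $X$ ranges over the subsets of $S\setminus U$.

\begin{corollary}\label{cor:descent}
Fix $0<\varepsilon\le1$. Let $|S|=k\to\infty$ and $M(S)\le k^{3-\varepsilon}$. There is $S_1\subseteq S$ of size $k-o(k)$ such that every proper subgroup of $\gen{S_1}$ misses more than $k^{1-\varepsilon/8}$ elements of $S_1$. Proposition~\ref{prop:window} applies to $S_1$ with $L=\lfloor k^{\varepsilon/8}\rfloor$, and gives $|U|\le k^{1-\varepsilon/4}$ and $J=\gen{S_1}$.
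\end{corollary}

\begin{proof}
Start with $S_1=S$. Whenever a proper subgroup of $\gen{S_1}$ misses at most $k^{1-\varepsilon/8}$ elements, replace $S_1$ by its intersection with that subgroup. A deleted element gives a disjoint translate of the remaining sums, so each step at least halves $M(S_1)$. There are thus $O(\log k)$ steps. Finally, $|U|=O(k^{1-3\varepsilon/8}\log k)$ and $S_1\setminus U\subseteq J$.
\end{proof}

\section{The limiting distribution of heights}

Let $0\le\eta\le1$, and let $\nu$ be a probability measure on $\mathbb R$ with finite first moment. For $\eta>0$, call $\nu$ \emph{$\eta$-admissible} if it is supported on $\eta\Z$ and its atoms have mass at most $\eta$. Call it \emph{$0$-admissible} if it has a density bounded by $1$. Put
\[
 \Lambda_\nu(\theta)=\int\log\cosh(\theta y/2)\,d\nu(y),\qquad
 I_\nu(d)=\frac1{\log2}\sup_{\theta\ge0}\bigl(\theta d-\Lambda_\nu(\theta)\bigr).
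\]

\begin{proposition}\label{prop:limit}
Fix $0<\varepsilon\le1$ and $\delta>0$. Consider a sequence of sets $S$ with $k=|S|\to\infty$, $M=M(S)\le k^{3-\varepsilon}$, and $Z(S)\le2^{(1-2\delta)k}$. Along a subsequence there are $H,g$ with $q\ge2$ such that, for $\kappa=\min(h,k)$, the limits
\[
 \eta=\lim\kappa/k,\qquad Q=\lim\kappa q/k^2\in(0,\infty],\qquad x=\lim M/k^2\in[0,\infty]
\]
exist. If $\min(Q,x)<\infty$, we may also arrange the following.
\begin{enumerate}
\item On a set $S'\subseteq S\cap J$ of size $k-o(k)$, the distribution of $\kappa z/k$ converges weakly to an $\eta$-admissible measure $\nu$. Its mean $m$ satisfies $m\ge0$ and $\min(m,Q)\le x$.
\item There is $d$ with $0\le d\le\frac12\min(m,Q)$ and
\[
 \liminf k^{-1}\log_2Z(S)\ge1-I_\nu(d).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Implied constants may depend on the sequence. Apply Corollary~\ref{cor:descent}, and put $S'=S_1\setminus U$ and $\ell=\min(q,M/h)$. By \eqref{eq:cover}, we have $H\ne J$ and
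\begin{equation}\label{eq:small-sets}
 w(V)<\ell\qquad\text{whenever }V\subseteq S',\ |V|\le\delta k .
\end{equation}
Let $v=|S'\setminus H|$. Then $v\ge k^{1-\varepsilon/8}/2$. If $v\le\delta k$, then \eqref{eq:small-sets} gives $hv<M$, so $h=o(k^2)$. Lemma~\ref{lem:olson}, applied to $S'\cap H$, then contradicts the bound on $Z(S)$. Hence $v>\delta k$. From \eqref{eq:crude} and \eqref{eq:small-sets} we obtain
\[
 k^2/\kappa\ll w(S')\ll\ell .
\]
In particular $Q>0$, and $h\le M/\ell=o(k^2)$.

Assume now that $\min(Q,x)<\infty$. Then $\ell\ll k^2/\kappa$, so $w(S')\asymp\ell\asymp k^2/\kappa$. The numbers $y_s=\kappa z(s)/k$, for $s\in S'$, have bounded mean absolute value. Their distributions have a weak subsequential limit $\nu$. It is $\eta$-admissible, since each height occurs at most $h$ times. Choose the sign of $g$ so that $m\ge0$. As $h\min(q,w(S'))\le M$, Fatou's lemma gives $\min(m,Q)\le x$. This proves (i).

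We next move the window close to zero. The set $I=B+\Sig(S')$ consists of $\Theta(\ell)$ consecutive cosets. For $s_j=u_1+\dots+u_j$, every translate $s_j+I$ lies in $\Sig(S_1)$, which has at most $h\ell$ elements. A maximal disjoint family of these translates therefore has $O(1)$ members. Thus all the $s_j$ lie in $O(1)$ translates of $I-I$. By the pigeonhole principle there are $i<j$ with $s_j-s_i\in yg+H$ and $|y|=O(\ell/L)$. Using $U_{i+1},\dots,U_j$, we obtain
\begin{equation}\label{eq:centered}
 yg+B\subseteq\Sig(U),\qquad\kappa y=o(k^2).
\end{equation}

Let $d$ be the distance from $m/2$ to $Q\Z$, where $Q\Z=\{0\}$ if $Q=\infty$. Then $d\le\frac12\min(m,Q)$. Suppose first that $d=\frac12\int|y|\,d\nu$. Then $\nu$ is supported on $[0,\infty)$, and letting $\theta\to\infty$ shows that $1-I_\nu(d)=\nu(\{0\})$. In this case (ii) follows from Lemma~\ref{lem:olson} applied to $S'\cap H$.

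Otherwise $d<\frac12\int|y|\,d\nu$, and we use Cram\'er's change of measure. The derivative $\Lambda_\nu'$ increases continuously and strictly from $0$ to $\frac12\int|y|\,d\nu$. Let $\Lambda_\nu'(\theta_0)=d$, and fix $\theta>\theta_0$. Let $S''$ consist of the $s\in S'$ with $|y_s|\le K$. Here $K\le k^{1/4}$ tends to infinity so slowly that $k^{-1}\sum_{S''}|y_s|\to\int|y|\,d\nu$.

Choose $X\subseteq S''$ by including each $s$ independently with probability $1/(1+e^{-\theta y_s})$. By Chebyshev's inequality, with probability $1-o(1)$,
\[
 \frac1k\sum_{s\in X}y_s=\frac m2+\Lambda_\nu'(\theta)+o(1).
\]
Each such $X$ is chosen with probability $2^{-k}\exp\bigl(k(\theta\Lambda_\nu'(\theta)-\Lambda_\nu(\theta))+o(k)\bigr)$. Their number is therefore at least
\begin{equation}\label{eq:tilt}
 2^k\exp\bigl(-k(\theta\Lambda_\nu'(\theta)-\Lambda_\nu(\theta))-o(k)\bigr).
\end{equation}
Their complements in $S''$ have normalized sum $m/2-\Lambda_\nu'(\theta)+o(1)$. By \eqref{eq:centered}, there is $y'\equiv-y\pmod q$ with $|\kappa y'/k^2-m/2|\to d<\Lambda_\nu'(\theta)$. Thus \eqref{eq:count} shows that \eqref{eq:tilt} is a lower bound for $Z(S)$. Let $\theta$ decrease to $\theta_0$.
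\end{proof}

\section{The minimum in a fixed group}

\begin{proof}[Proof of Theorem~\ref{th:group}]
Let $(h,q)$ be an allowed pair, realized by $H$ and $g$. Since $k\le hq$, each residue modulo $q$ occurs at most $h$ times in \eqref{eq:model}. Choose distinct elements, one in the coset $zg+H$ for each term $z$. A zero-sum subset corresponds to a subsequence whose sum is at most $0$ or at least $q$. In the latter case its complement has sum at most $0$. Hence
\begin{equation}\label{eq:upper}
 Z_G(k)\le2P(k,h,q).
\end{equation}

If the lower bound fails, there are $\delta>0$ and a sequence of sets $S$, with $k\to\infty$, such that
\begin{equation}\label{eq:fail}
 Z(S)\le2^{-2\delta k}P(k,h,q)\qquad\text{for every allowed pair }(h,q).
\end{equation}
The pair $(|G|,1)$ is allowed and $P\le2^k$, so Proposition~\ref{prop:limit} applies. The pair that it supplies is allowed, because $Q>0$. If $Q=\infty$, then $q\ge k(k/h+1)$. All terms of \eqref{eq:model} are then positive, so $P=1$, contrary to \eqref{eq:fail}.

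Let $Q<\infty$. Increasing $s$ by one increases the sum of \eqref{eq:model} by at most $k/h+1$. That sum is therefore $q+O(k/h+1)$. Multiply the terms by $\kappa/k$. They then lie in an interval of length at most $2$, and their mean tends to $Q$. Along a subsequence, their least and greatest values converge to some $a_1\le a_2$, and their distribution converges to an $\eta$-admissible measure $\nu_*$ of mean $Q$. On $(a_1,a_2)$ this measure has the largest mass that admissibility permits. Since $Q>0$, we have $|a_1|\le a_2$.

For any weights $y_i$ and any $\theta\ge0$, the number of subsets with nonpositive sum is at most $\prod(1+e^{-\theta y_i})$. Hence
\begin{equation}\label{eq:chernoff}
 \limsup\frac{\log_2P(k,h,q)}k\le\inf_{\theta\ge0}\int\log_2(1+e^{-\theta y})\,d\nu_*=1-I_{\nu_*}(Q/2).
\end{equation}

Fix $\theta>0$. Choose $\alpha\in[0,1)$ so that the convex function
\[
 F(y)=\log\cosh(\theta y/2)-\alpha\theta y/2
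\]
has $F(a_1)=F(a_2)$; if $a_1=a_2$, require $F'(a_1)=0$ instead. Then $[a_1,a_2]$ is a sublevel set of $F$. So $\nu_*$ minimizes $\int F$ among $\eta$-admissible measures. Since $2d\le\alpha m+(1-\alpha)Q$,
\[
 \theta d-\Lambda_\nu(\theta)\le\frac{(1-\alpha)\theta Q}2-\int F\,d\nu
 \le\frac{(1-\alpha)\theta Q}2-\int F\,d\nu_*=\frac{\theta Q}2-\Lambda_{\nu_*}(\theta).
\]
Thus $I_\nu(d)\le I_{\nu_*}(Q/2)$. Proposition~\ref{prop:limit}(ii) and \eqref{eq:chernoff} now contradict \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
For $(h,q)=(1,p)$, the measure $\nu_*$ is uniform on $[x-\frac12,x+\frac12]$. Equations \eqref{eq:upper} and \eqref{eq:chernoff} give the upper bound, which is less than $\log2$. Proposition~\ref{prop:limit} therefore applies to extremal sets, and it can only supply the pair $(1,p)$. The inequality $I_\nu(d)\le I_{\nu_*}(x/2)$ gives the lower bound.
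\end{proof}

\section{An entropy inequality}

The next lemma is the source of the base $4$ in Corollary~\ref{cor:prob}.

\begin{lemma}\label{lem:entropy}
Let $\nu$ be $\eta$-admissible with mean $m$, and let $0<d\le m/2$. Then $I_\nu(d)\le4d$. If equality holds, then $2d=m=(1-\eta)/2$. If in addition $\eta>0$, then $1/\eta$ is an integer and $\nu$ is uniform on $\{0,\eta,\dots,1-\eta\}$.
\end{lemma}

\begin{proof}
For $d<m/2$, the supremum defining $I_\nu(d)$ is attained at some $\theta>0$. Since $\Lambda_\nu(\theta)>0$, we get $I_\nu(d)<(2d/m)I_\nu(m/2)$. We may therefore assume that $d=m/2$. Then
\[
 I_\nu(m/2)=\sup_{\theta\ge0}\int\varphi(\theta y)\,d\nu,\qquad\varphi(y)=1-\log_2(1+e^{-y}).
\]
For $\eta>0$, put $\ell(s)=\eta\lceil s/\eta\rceil$ and $\psi(s)=\beta(\eta-\beta)$, where $\beta\in[0,\eta)$ is the remainder of $s$ modulo $\eta$. For $\eta=0$, put $\ell(s)=s$ and $\beta=\psi=0$. In both cases
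\begin{equation}\label{eq:psi}
 2\int_0^s\ell=s^2+\eta s+\psi(s).
\end{equation}

Fix $\theta>0$ and put $F(y)=2y-\varphi(\theta y)$. We claim that
\begin{equation}\label{eq:strict}
 \int F\,d\nu>0 .
\end{equation}
We have $\varphi(y)<1$, and $\varphi(y)<y/(2\log2)$ for $y\ne0$. Since $m>0$, this proves the claim for $\theta\le4\log2$. Let $\theta>4\log2$. Then $F$ is strictly convex, vanishes at $0$, is positive outside $[0,\frac12)$, and satisfies $F(-y)>F(y)$ for $y>0$. In particular \eqref{eq:strict} holds if $\eta\ge\frac12$.

Let $\eta<\frac12$. The minimum of $\int F$ over admissible measures is obtained by filling the available points in increasing order of $F$. The points of $[0,\frac12)$ have total capacity less than one. Thus the minimizer has mass $\eta$ at zero, and fills both half-lines outwards from zero. It has mass $p$ on the negative side and $p+r$ on the positive side, with $p,r\ge0$ and $2p+r+\eta=1$. By \eqref{eq:psi}, the minimum equals
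\begin{equation}\label{eq:minimum}
 \int_0^p2\log_2\cosh\frac{\theta\ell(s)}2\,ds+\int_p^{p+r}\log_2\bigl(1+e^{-\theta\ell(s)}\bigr)ds+\psi(p+r)-\psi(p).
\end{equation}
Let $\beta$ be the remainder of $p$, and put $\gamma=\min(\beta,\eta-\beta,r)$. The function $\psi$ is nonnegative and $\eta$-Lipschitz, so $\psi(p)-\psi(p+r)\le\eta\gamma$. If $\gamma=0$, then \eqref{eq:minimum} is positive. Otherwise $\ell$ is constant on $(p-\gamma,p+\gamma)$. Writing $\xi=e^{-\theta\ell(p)}$, the two integrals contribute at least
\[
 \gamma\log_2\frac{(1+\xi)^3}{4\xi}\ge\gamma\log_2\frac{27}{16}>\eta\gamma .
\]
This proves \eqref{eq:strict}.

If $\nu$ has mass on the negative half-line, then $\int\varphi(\theta y)\,d\nu\to-\infty$. The supremum is then attained, and \eqref{eq:strict} gives $I_\nu(m/2)<2m$. Otherwise $I_\nu(m/2)=r$, where now $r=\nu((0,\infty))\ge1-\eta$ and $r>0$. By \eqref{eq:psi},
\[
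 2m\ge r(r+\eta)+\psi(r)\ge r .
\]
Equality requires that $r=1-\eta$, that $\psi(r)=0$, and that the lowest positive points be filled.
\end{proof}

\section{A nearly full kernel}\label{sec:kernel}

We now begin the proof of Theorems~\ref{th:exact} and~\ref{th:equality}. Call the sets described in Theorem~\ref{th:equality} \emph{standard}. In such a set the heights total $tj(j+1)/2<q$, and every smaller nonnegative total occurs. Hence $M(S)=N(k,t)$, and $Z(S)=Z(H)=2^t/t$ by Lemma~\ref{lem:mix}.

Suppose that the theorems fail. Then for a sequence $t\to\infty$ there are nonstandard sets $S$, of size $k\ge t$, with
\begin{equation}\label{eq:counter}
 M=M(S)\le N(k,t),\qquad Z(S)\le2^t/t .
\end{equation}
For each $t$ choose $k$ minimal, and put $G=\gen S$. Passing to a subset does not increase $Z$. Therefore
\begin{equation}\label{eq:minimal}
 M(S')\ge N(|S'|,t)\qquad\text{whenever }S'\subsetneq S,\ |S'|\ge t .
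\end{equation}
We keep this notation to the end of the paper and pass to subsequences freely.

\begin{proposition}\label{prop:kernel}
There is no choice of $H,g$ with $J=G$ that satisfies all of the following, where $a=|S\cap H|$ and $W=w(S)$.
\begin{enumerate}
\item Both $h$ and $a$ equal $(1+o(1))t$.
\item At least $(1-o(1))h$ elements of $S$ have absolute height $1$.
\item For some set $E$ of $\lfloor h/8\rfloor$ such elements, $w(X)$ takes every integer value in $[0,W-|E|]$ as $X$ ranges over the subsets of $S\setminus E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that there is. Note that $k\ge(2-o(1))t$. Let $W_-$ be the total absolute height of the elements of negative height. Choose the sign of $g$ so that $W_-\le W/2$. Let $c(n)=c(W-n)$ count the sets $X\subseteq S\setminus H$ with $w(X)=n$. The number of subsets of $S\setminus H$ with sum in $H$ is
\[
 \bar Z=\sum_{n\equiv W_-\ (\mathrm{mod}\ q)}c(n).
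\]
Lemma~\ref{lem:mix} and (iii) give
\begin{equation}\label{eq:exact-count}
 Z(S)=\frac{2^a}h\,\bar Z\,\bigl(1+O(he^{-h/5})\bigr),\qquad M=h\min(q,W+1).
\end{equation}
In particular $\bar Z\le(1+o(1))2^{t-a}=2^{o(h)}$.

Let $D$ be the maximum of $\min(n,W-n)$ over the integers $n\in[0,W]$ with $n\equiv W_-\pmod q$. Then $W_-\le D$. Also $q\ge W-2D$, because no such $n$ lies strictly between $D$ and $W-D$. By (iii), $c(n)\ge2^{|E|}$ for $|E|\le n\le W-|E|$, so $D<|E|$. If $D\ge1$, then (ii) gives
\[
 \bar Z\ge c(D)\ge\bigl(h/(2D)\bigr)^D\ge4^D .
\]
Thus $D=o(h)$. At least $k-a-D$ elements have positive height. By \eqref{eq:fill} and $a\le h\le k$,
\[
 M\ge h(W-2D)\ge\frac{(k-a-D)(k-D)}2-2hD\ge\frac{k(k-a-6D)}2 .
\]
Since $M\le k(k-t+2)/2$, we get $t-a\le6D+2$. If $D\ge1$, it follows that $(h/(2D))^D\le\bar Z\le2^{9D}$, contrary to $D=o(h)$. Hence $D=0$. No height is negative, $q\ge W$, and
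\begin{equation}\label{eq:final-fill}
 hW\ge(k-a)(k-a+h)/2 .
\end{equation}

Suppose that $q=W$. Then $\bar Z=2$ and $M=hW\ge k(k-a)/2$. Hence $t-a\le2t/k<2$. If $t\le a$, then \eqref{eq:exact-count} gives $Z(S)\ge(2-o(1))2^t/t$. If $t=a+1$ and $h=a$, it gives
\[
 Z(S)=\frac{2^t}{t-1}\bigl(1+O(te^{-t/5})\bigr)>\frac{2^t}t .
\]
If $t=a+1$ and $h>a$, then \eqref{eq:final-fill} gives $M\ge(k-t+1)(k+1)/2>N(k,t)$, since $2k+1>3t$. Each case contradicts \eqref{eq:counter}.

Thus $q>W$ and $\bar Z=1$. By \eqref{eq:final-fill}, $M=h(W+1)\ge N(k,a)$. As $N(k,t)$ is strictly decreasing in $t$, this gives $t\le a$. Equations \eqref{eq:counter} and \eqref{eq:exact-count} then force $t=a$. Equality holds throughout, so $h=a$ and \eqref{eq:final-fill} is an equality. By \eqref{eq:fill}, the set $S$ has the form \eqref{eq:standard}. Finally $Z(H)\le2^t/t$, so $t$ is a power of two. Hence $S$ is standard, a contradiction.
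\end{proof}

We may assume that $t/k\to\tau\in[0,1]$. Put $u=k-t$.

\section{The case of many zero sums}

\subsection*{The range $0<\tau<1$}
Apply Proposition~\ref{prop:limit} with $\varepsilon=1$. Here $x\le(1-\tau)/2$, so $4d\le2x\le1-\tau$. On the other hand, \eqref{eq:counter} gives $I_\nu(d)\ge1-\tau$. Hence $d>0$, and equality holds in Lemma~\ref{lem:entropy} with $4d=1-\tau$. It follows that $\eta=\tau$, that $\kappa=h=(1+o(1))t$, and that $j=1/\tau-1$ is a positive integer. Each of the heights $0,1,\dots,j$ occurs $(1-o(1))h$ times in $S\cap J$.

Let $S_0$ consist of the elements with these heights. Then
\[
 |S_0|=k-o(k),\qquad hw(S_0)=(1+o(1))N(k,t).
\]
If $S\not\subseteq J$, then $M(S_0)\le M/2$, contrary to \eqref{eq:minimal}. So $J=G$.

Choose $E\subseteq S_0$ consisting of $\lfloor h/8\rfloor$ elements of height one. Put $w'=w(S_0\setminus E)$, so that $w'\ge(7/8-o(1))w(S_0)$. The subsets of $S_0\setminus E$ realize every total height in $[0,w']$. By Lemma~\ref{lem:mix}, their sums fill $H+[0,w']g$. An element of $S\setminus S_0$ with $w'<|z|\le q/2$ would give a disjoint translate of this set, and hence $M\ge2hw'>N(k,t)$. Thus all the remaining absolute heights are at most $w'$, and adjoining them creates no gap. All three conditions of Proposition~\ref{prop:kernel} hold, a contradiction.

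\subsection*{The range $u\le k^{1/3}$}
Here $M\le k(u/2+1)\le k^{4/3}$. Apply Corollary~\ref{cor:descent} with $\varepsilon=1$. Either $H=J$, or \eqref{eq:crude} gives $hw(S_1\setminus U)\ge k^{7/4}/16>M$. In both cases $\Sig(S_1)=J$ by \eqref{eq:cover}. In particular $|J|\le k^{4/3}$.

Let $A=S\cap J$, and let $\chi$ be a nontrivial character of $J$. If its order is at most $k^{0.35}$, then the more than $k^{7/8}$ elements of $A$ outside its kernel give $\sum_{a\in A}|1-\chi(a)|^2\ge k^{0.1}$. If its order is larger, then at most $3k^{-0.35}|J|=o(k)$ elements satisfy $|\arg\chi(a)|\le2\pi k^{-0.35}$, and the same bound follows. By Lemma~\ref{lem:mix}, each element of $J$ is the sum of $(1+o(1))2^{|A|}/|J|$ subsets of $A$.

The image of $S\setminus A$ in $G/J$ has exactly $n=M/|J|$ subsequence sums, and $n\le(1+o(1))(u/2+1)$. Applying Lemma~\ref{lem:olson} to this image gives $Z(S)\ge(1-o(1))2^{k+1-n}n/M$. Hence
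\[
 \frac{Z(S)}{2^t/t}\ge(1-o(1))\,\frac{2^{u+1-n}\,n}{u/2+1}.
\]
The right side tends to infinity if $u\to\infty$. If $u$ is constant, then $n\le\lfloor u/2\rfloor+1$, and for $u\ge1$ the right side is at least $4/3-o(1)$. Thus $u=0$ and $n=1$. Now $S\subseteq J$ and $|J|=M\le k$, so $S=J$. Lemma~\ref{lem:mix} shows that $S$ is standard, a contradiction.

\subsection*{Estimates for $u>k^{1/3}$}
The following estimates hold for every $\tau$. Apply Proposition~\ref{prop:window} to $S$ with $L=1$. Then $|U|=O(\sqrt u\log k)=o(u)$. If $J\ne G$, then $M(S\cap J)\le M/2$, while $N(|S\cap J|,t)=(1-o(1))N(k,t)$. This contradicts \eqref{eq:minimal}, so $J=G$. Since $Z(S)<2^t$, equation \eqref{eq:cover} gives $H\ne G$ and
\begin{equation}\label{eq:budget}
 hw(V)<M\qquad\text{whenever }V\subseteq S\setminus U,\ |V|\le u-|U| .
\end{equation}

Put $A=S\cap H$, $a=|A|$, and $v=k-a$. We have $M(A)\le\min(h,M/2)$. If $v<u/10$, then $N(a,t)>0.8N(k,t)$, contrary to \eqref{eq:minimal}. We may therefore apply \eqref{eq:budget} to $\lfloor u/20\rfloor$ elements outside $H$. This and a further use of \eqref{eq:minimal} give
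\begin{equation}\label{eq:kernel-size}
 h\le11k,\qquad a(a-t)\le2h .
\end{equation}

\subsection*{The range $k^{1/3}<u=o(k)$}
By \eqref{eq:kernel-size}, $v\ge u-O(1)$. If $v=o(k)$, then $h\ge a=(1-o(1))k$. Any $\lfloor0.6u\rfloor$ elements of $S\setminus(U\cup H)$ then violate \eqref{eq:budget}.

We may thus assume that $v\ge\delta k$ for a fixed $\delta>0$. By \eqref{eq:crude}, $hw(S\setminus U)\gg k^2$, whereas $M=o(k^2)$. Hence \eqref{eq:cover} gives $hq=M=O(ku)$. At most $\delta k/3$ elements have nonzero absolute height below $b=\delta k/(6h)$. So at least $\lfloor\delta k/3\rfloor$ elements of $S\setminus U$ have absolute height at least $b$.

In \eqref{eq:count} choose $y'$ within $q/2$ of $z(S\setminus U)/2$. Apply Lemma~\ref{lem:dev} with $d=q/2$, for which $d/b=O(u)$. We obtain
\[
 \log_2Z(S)\ge k-|U|-O(u^2/k+\log k)=k-o(u)>t,
\]
a contradiction. This completes the case $\tau>0$.

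\section{The case of few zero sums}

It remains to treat $t=o(k)$. We retain $H,g,U,A$ and the estimates \eqref{eq:budget} and \eqref{eq:kernel-size}. In particular,
\begin{equation}\label{eq:a}
 a\le t+\sqrt{2h}=o(k).
\end{equation}
Define $W$ and $W_-$ as in Section~\ref{sec:kernel}, with the sign of $g$ chosen so that $W_-\le W/2$.

Form a sequence $T$ from $S\setminus H$ by negating the elements of negative height, and give each term the corresponding positive height. No element occurs more than twice in $T$. Let $P$ be the set of elements that occur twice, and put $p=|P|$. They arise from disjoint pairs $x,-x\in S$ whose heights have opposite signs. Hence $Z(S)\ge2^p$, and
\begin{equation}\label{eq:p}
 p\le t,\qquad w(P)\le W_- .
\end{equation}

Put $\lambda=\lfloor k/(2h)\rfloor$. A \emph{slot} is a pair $(i,y)$ with $1\le i\le\lambda$ and $y\in ig+H$. It is \emph{vacant} if no term of height $i$ equals $y$. Let $\rho$ be the number of vacant slots. Every subsequence $V$ of $T$ with $n=k-o(k)$ terms satisfies
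\begin{equation}\label{eq:capacity}
 hw(V)\ge\frac{(n-p)(n-p+h)}2+\frac{\rho k}3 .
\end{equation}
Indeed, $V$ has at least $n-p-hi$ terms of height greater than $i$, and at least $\rho$ more when $i\ge\lambda$. Sum over $0\le i\le(n-p)/h$ and use \eqref{eq:fill}. At least $k/(3h)$ of these indices satisfy $i\ge\lambda$.

Apply \eqref{eq:capacity} to $k-o(k)$ terms to which \eqref{eq:budget} also applies. Since $M\le k^2/2$, we obtain
\[
 h=o(k),\qquad\rho=o(k).
\]

\begin{lemma}\label{lem:complete}
Let $C$ be a subsequence of $T$ with $o(k)$ terms, and put $\mu=\lceil10(\rho+|C|+h)/h\rceil$. If $D$ is an integer with $\mu\le D\le W-w(C)-\mu$, then every element of $Dg+H$ is the sum of a subsequence of $T\setminus C$ of total height $D$.
\end{lemma}

\begin{proof}
Call $D$ \emph{full} if it has the stated property using the terms admitted so far. The sequence $T\setminus C$ leaves at most $\rho'=\rho+|C|$ slots vacant. Also $h\mu=o(k)$, so $11\mu\le\lambda$.

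First admit the terms of height at most $10\mu$. Let $\mu\le D\le19\mu$ and $y\in Dg+H$. There are at least $h(\mu-2)>2\rho'$ ordered pairs of slots, with distinct heights at most $10\mu$, whose heights sum to $D$ and whose elements sum to $y$. A vacant slot belongs to at most two of these pairs. Thus $[\mu,19\mu]$ is full. The admitted terms have total height $W_0\le200h\mu^2=o(k^2/h)$.

A full interval of $n$ integers extends by $i$ when a term of height $i\le n$ is admitted. Among any $\mu$ consecutive heights up to $\lambda$, at least one is occupied. We can therefore admit the terms of height in $(10\mu,\lambda]$ in increasing order. At least $(1/2-o(1))k$ slots are occupied, so by \eqref{eq:fill} the interval now has length at least $(1/8-o(1))k^2/h$.

Next admit all other terms of height at most $k^2/(10h)$. By \eqref{eq:budget}, at most $|U|+5$ terms are left. By \eqref{eq:capacity}, the interval has length $n\ge(1/2-o(1))k^2/h$. A remaining term with height in $(n,q/2]$ would give a disjoint translate of these $n$ cosets. This would imply $M\ge M(T)\ge2hn>k^2/2$. Hence every term can be admitted.

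With $W'=W-w(C)$, the interval $[\mu,W'-W_0]$ is full. By complementation, so is $[W_0,W'-\mu]$. The two intervals overlap.
\end{proof}

Let $y_0\in W_-g+H$ be the sum of the terms of $T$ obtained by negation. The zero-sum subsets of $S$ correspond bijectively to the pairs consisting of a subset of $A$ and a subsequence of $T$ whose joint sum is $y_0$. For any $D\equiv W_-\pmod q$, Lemma~\ref{lem:complete} therefore gives
\begin{equation}\label{eq:core}
 Z(S)\ge2^a\,\#\{X\subseteq C:\ \mu\le D-w(X)\le W-w(C)-\mu\}.
\end{equation}
We use this with two choices of $C$.

First let $C$ consist of the $t$ lowest terms of $T$. Their heights are at most $(t+\rho+h)/h$. Hence
\[
 h(\mu+w(C))=O\bigl(t(t+\rho+h)\bigr)=o\bigl(k(t+\rho+h)\bigr).
\]
Since $Z(S)<2^t$, no $D\equiv W_-\pmod q$ lies in $[\mu+w(C),\,W-w(C)-\mu]$. Thus $q\ge W-2\mu-2w(C)$. Lemma~\ref{lem:complete} now gives
\[
 M\ge hW-o\bigl(k(t+\rho+h)\bigr).
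\]
Insert \eqref{eq:capacity} with $n=k-a$, and use $a+p=o(k)$ and $M\le N(k,t)$. After division by $k/2$, the result is
\[
 t+h+\tfrac23\rho\le2a+2p+o(t+\rho+h).
\]
By \eqref{eq:a} and \eqref{eq:p}, this forces $h,\rho=O(t)$. Consequently
\begin{equation}\label{eq:balance}
 t+h+\tfrac23\rho\le2a+2p+o(t),\qquad a\le\min\bigl(h,\,t+o(t)\bigr).
\end{equation}
In particular $a+2p\ge t-o(t)$.

We claim that $p=o(t)$. Suppose instead that $p\ge\delta t$ for a fixed $\delta>0$. There is a constant $K$ such that at least $t$ terms of $T$ occur only once and have height at most $Kt/h$. Fix a small $\beta>0$. Let $C$ consist of $\lfloor\beta t\rfloor$ such terms and both copies of every element of $P$. Then $\mu=O(t/h)$.

Take $D=W_-$ in \eqref{eq:core}. The upper constraint there is automatic. Indeed, $W_-\le W/2$, while both $hW$ and $h(W-w(C))$ equal $(1/2+o(1))k^2$. By \eqref{eq:p}, the lower constraint holds whenever the repeated terms in $X$ have total height at most $w(P)-d$, where $d=\beta Kt^2/h+\mu$. The other $\lfloor\beta t\rfloor$ terms can then be chosen freely.

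The $2p$ repeated terms have total height $2w(P)$, and at least $p$ of them have height at least $b=p/(2h)$. We have
\[
 d/b\le2\beta Kt/\delta+O(1)\le p/2
\]
for small $\beta$. Lemma~\ref{lem:dev} gives
\[
 \log_2Z(S)\ge a+2p+\beta t-16\beta^2K^2\delta^{-3}t-o(t).
\]
For sufficiently small $\beta$ this exceeds $t$, a contradiction. Hence $p=o(t)$.

Now \eqref{eq:balance} gives $a=t+o(t)$, $h=t+o(t)$, and $\rho=o(t)$. These imply conditions (i) and (ii) of Proposition~\ref{prop:kernel}. Let $E$ consist of $\lfloor h/8\rfloor$ terms of height one. Lemma~\ref{lem:complete} with $C=E$ has $\mu=O(1)$, and shows that $T\setminus E$ realizes every total height in $[\mu,W-|E|-\mu]$. The remaining terms of height one supply the totals below $\mu$, and complementation supplies those at the other end. Thus condition (iii) holds as well.

This contradicts Proposition~\ref{prop:kernel} and completes the proof of Theorems~\ref{th:exact} and~\ref{th:equality}.\qed

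\end{document}
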